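\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Conj}[Th]{Conjecture}
\newtheorem*{Rem}{Remark}
\newtheorem*{Que}{Question}
\newtheorem*{Conv}{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[A uniform bound on lensbordant surgeries]{A uniform bound on integer surgeries rational homology cobordant to lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fung proved that a knot in $S^3$ with $\nu^+\neq0$ has finitely many positive integer surgeries that are rational homology cobordant to a lens space, and conjectured that their number is bounded independently of the knot. We prove this conjecture, with connected sums of lens spaces allowed. We also show that the square roots of two such slopes differ by at most $1$, which is sharp. The proofs combine $d$-invariants with Elkies' characterization of $\Z^n$ and the geometry of numbers.
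\end{abstract}

\maketitle

\section{Introduction}

Dehn surgery on a knot in $S^3$ rarely produces a lens space. Greene \cite{realization} determined which lens spaces arise from integer surgery, and the Cyclic Surgery Theorem \cite{cyclic} severely limits the slopes on a given knot. Fung \cite{Fung} asked what remains of this limit when homeomorphism is replaced by smooth rational homology cobordism. We write $K_n$ for the $n$-surgery on $K$.

\begin{Def}
Following \cite{Fung}, a positive integer surgery is \emph{lensbordant} if it is rational homology cobordant to a lens space. More generally, let $\Sl(K)$ be the set of positive integers $n$ such that $K_n$ is rational homology cobordant to a connected sum of lens spaces.
\end{Def}

Slice knots have infinitely many lensbordant surgeries. Fung excludes them using the concordance invariant $\nu^+$ of Hom and Wu \cite{HomWu}.

\begin{Conj}[{\cite[Conj.~1.2]{Fung}}]\label{conj}
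The number of lensbordant surgeries on a knot $K\subset S^3$ with $\nu^+(K)\neq0$ is bounded by a constant independent of $K$.
\end{Conj}

The main theorem of \cite{Fung} says that this number is finite, and its proof gives a bound of order $\sqrt{\nu^+(K)}$. Fung also obtains a uniform bound for the surgeries belonging to one of the 33 families of changemakers in \cite{realization}. Earlier, Aceto and Golla \cite[Th.~1.2]{AG} had shown that at most two positive integer surgeries on a knot bound rational balls, and that two such slopes are consecutive squares. Aceto, Celoria, and Park \cite{ACP} bounded the primes in $\Sl(K)$. Our main result settles Conjecture~\ref{conj} and extends it to connected sums.

\begin{Th}\label{main}
There is an absolute constant $N$ such that $|\Sl(K)|\le N$ for every knot $K\subset S^3$ with $\nu^+(K)\neq0$.
\end{Th}

It has the following consequence for arbitrary knots.

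\begin{Cor}\label{allknots}
Let $K$ be any knot in $S^3$. For all but at most $N$ of the slopes $n\in\Sl(K)$, the manifold $K_n$ is rational homology cobordant to the $n$-surgery on the unknot.
\end{Cor}

Theorem~\ref{main} and Corollary~\ref{allknots} are proved in Section~\ref{sec:proof}. On the way, in Section~\ref{sec:two}, we extend the result of Aceto and Golla.

\begin{Th}\label{width}
If $\nu^+(K)\neq0$ and $n,n'\in\Sl(K)$, then $|\sqrt{n'}-\sqrt n\,|\le1$.
\end{Th}

Equality occurs for every torus knot $T_{q,q+1}$ with $q\ge2$, since its $q^2$- and $(q+1)^2$-surgeries bound rational balls \cite[Th.~1.4]{AG}.

Our proof of Theorem~\ref{main} does not use Greene's list. It starts from Fung's formula for the invariants $V_i(K)$ along an arithmetic progression of indices, which we recall in Section~\ref{sec:one}. Two slopes give two formulas, and these must agree where both apply. In Section~\ref{sec:two} we express this as the vanishing of a function $f$ on a long interval, and we compute $f$ from a lattice. In Section~\ref{sec:tame} we show that two distant slopes either satisfy a rigid arithmetic condition or form a \emph{tame} pair, which means that a mixed second difference of $f$ counts lattice points. In Section~\ref{sec:shape} we find the exact shape, up to bounded error, of the difference of the $d$-invariants of a tame pair. In Section~\ref{sec:three} we deduce that no three slopes are pairwise tame.

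\begin{Rem}
The constant $N$ is effective, but it is very large and we do not compute it. In particular we do not determine the optimal bound. The right-handed trefoil has five lensbordant slopes $4,5,7,8,9$ (see \cite[\S1]{Fung}), and its $6$-surgery is a sum of two lens spaces, so $N\ge6$.
\end{Rem}

\begin{Que}
Does every knot with $\nu^+\neq0$ have at most five lensbordant surgeries?
\end{Que}

\begin{Conv}
Manifolds and cobordisms are smooth, and $S^3$ counts as a lens space. We write $\langle\,,\rangle$ and $|\cdot|$ for the Euclidean product and norm, and $|\cdot|_1$ for the $\ell^1$-norm. A vector in $\Z^m$ is \emph{odd} if all its entries are odd. We put $\Delta_aG(x)=G(x+a)-G(x)$ and $x_+=\max(x,0)$. All constants implied by $O(\cdot)$ are absolute.
\end{Conv}

\section{The $d$-invariants of a single surgery}\label{sec:one}

Extend the non-negative integers $V_i=V_i(K)$ to negative indices by $V_{-i}=V_i+i$. Then $V_i-V_{i+1}\in\{0,1\}$ for all $i\in\Z$, and $\nu^+(K)=0$ if and only if $V_0=0$. By \cite{NiWu},
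\begin{equation}\label{niwu}
d(K_n,i)=\frac{(n-2i)^2-n}{4n}-2V_i\qquad(0\le i\le n/2).
\end{equation}

For a connected sum $L$ of lens spaces, let $X_L$ be the boundary sum of the canonical negative-definite plumbings, and let $\Lambda_L$ be its intersection lattice with the sign reversed. The manifold $X_L$ is \emph{sharp} \cite{plumbed}: $4d(L,\mathfrak t)$ is the maximum of $c_1^2+b_2$ over the extensions of $\mathfrak t$ to $X_L$. Each rational homology cobordism class of such sums contains a unique \emph{reduced} sum $L$ \cite[Def.~2.2, Prop.~2.4]{ACP}. For this $L$ and any rational homology cobordism $W$ starting at $L$, the intersection lattices of $X_L$ and $X_L\cup W$ are isomorphic \cite[Prop.~4.1]{ACP}.

Let $n\in\Sl(K)$, let $L$ be the reduced representative of $K_n$, and put $p=|H_1(L)|$. Call an integer $y$ \emph{admissible} if $y\equiv p\pmod2$. The next lemma is due to Fung \cite[\S3]{Fung} when $L$ is a lens space, and follows Greene \cite{cabling}. We include the proof to cover connected sums.

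\begin{Lemma}\label{one}
There are an integer $r\ge1$ and a primitive vector $\sigma\in\Z_{>0}^\ell$ with $n=r^2p$, $|\sigma|^2=p$ and $\sigma^\perp=\Lambda_L$, such that the functions
\[
v(y)=\min\Big\{\frac{|c|^2-\ell}8: c\in\Z^\ell\text{ odd},\ \langle c,\sigma\rangle=y\Big\},\qquad h(y)=v(y)-\frac{y^2}{8p}
\]
of an admissible $y$ have the following properties.
\begin{enumerate}
\item $h(y)=-\frac12d(L,\mathfrak t_y)-\frac18$, where $x\mapsto\mathfrak t_{p+2x}$ is an affine bijection $\Z/p\to\mathrm{Spin}^c(L)$. The function $h$ is even and has period $2p$.
\item $V_{(n-ry)/2}\le v(y)$, with equality if $0\le y\le2rp$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $W$ be a rational homology cobordism from $L$ to $K_n$, and close up $X_L\cup W$ with the reversed trace of the surgery. By Donaldson's theorem \cite{donaldson}, the result $Z$ has intersection lattice $-\Z^\ell$. Write the generator of the second homology of the trace as $r\sigma$ with $\sigma$ primitive. The exact sequence of $(Z,X_L\cup W)$ identifies the lattice of $X_L\cup W$ with $\sigma^\perp$. It contains $\Lambda_L$ and is isomorphic to it, so the two are equal. Hence $|\sigma|^2=p$ and $n=r^2p$. Since $\Lambda_L$ has no vector of norm $1$, we may take all entries of $\sigma$ positive.

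An odd $c$ with $\langle c,\sigma\rangle=y$ comes from a spin$^c$ structure on $Z$. Its restriction $\mathfrak t_y$ to $L$ depends only on $y$ modulo $2p$. The projection of $c$ to $\sigma^\perp\otimes\mathbb Q$ has square $|c|^2-y^2/p$, so sharpness gives (1). Up to conjugation, the restriction to $K_n$ has label $i=(n-ry)/2$, so $d(K_n,i)=d(L,\mathfrak t_y)$. Now \eqref{niwu} gives equality in (2) for $0\le y\le rp$. As $v(|\sigma|_1)=0$ and $|\sigma|_1\le p$, we have $V_i=0$ for $i\ge n/2$, which gives (2) for $y<0$. Finally, replacing $y$ by $2rp-y$ replaces $i$ by $-i$ and adds $i$ to both sides of (2).
\end{proof}

The following bound is \cite[Th.~1.7(1)]{Fung} for lensbordant slopes. The argument is McCoy's \cite{mccoy}.

\begin{Lemma}\label{r=1}
If $\nu^+(K)\ne0$, then at most three slopes in $\Sl(K)$ have $r=1$.
\end{Lemma}

\begin{proof}
By \cite[\S2.3]{mccoy}, when $r=1$ the formula in Lemma~\ref{one}(2) determines the entries of $\sigma$ greater than $1$ from the sequence $(V_i)$. There is such an entry because $V_0\neq0$. Let $s$ be the smallest one, with basis vector $e_0$, and let $e_1,\dots,e_t$ be the basis vectors of the entries equal to $1$. By monotonicity of $V_i$, we have $v(y)=0$ for $|y|\le|\sigma|_1$. So $s-1$ is a sum of entries of $\sigma$, and $t\ge s-1$.

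Suppose $t\ge s+2$. The vectors $e_{s-1}-e_s$, $e_{s+1}-e_{s+2}$ and $e_0-e_1-\dots-e_s$ of $\Lambda_L$ are irreducible and pairwise orthogonal, and each has odd product with $e_s-e_{s+1}$. Up to sign, irreducible vectors of $\Lambda_L$ are intervals of consecutive vertices \cite[\S3]{realization}. Think of their endpoints as lying between vertices. An interval having odd product with an interval of square $2$ shares an endpoint with it, and two intervals sharing an endpoint are never orthogonal. This is a contradiction, so $t\in\{s-1,s,s+1\}$.
\end{proof}

\begin{Def}
A \emph{lens function of order $P$} is a function $G\colon\Z/P\to\mathbb Q$ for which there are units $\alpha,\beta\in\Z/P$ and an element $x_*$ with
\[
\Delta_\alpha\Delta_\beta G(x)=\mathbf 1_{x=x_*}-1/P .
\]
\end{Def}

If $G$ is a lens function, then so is $-G$, with $\alpha$ replaced by $-\alpha$. The function $\Delta_\alpha G$ is a sawtooth of mean zero, so $|\Delta_\alpha G|\le\frac12$. For $A\in\Z$ let $I_A$ be the set of integers in $[0,A)$ if $A\geq0$, and in $[A,0)$ if $A<0$. Summing the definition over a rectangle gives
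\begin{equation}\label{rect}
\Delta_{A\alpha}\Delta_{B\beta}G(x)=\sgn(AB)\,\#\{(a,b)\in I_A\times I_B: x+a\alpha+b\beta=x_*\}-\frac{AB}P .
\end{equation}

\begin{Lemma}\label{lensfn}
The function $H(x)=h(p+2x)$ on $\Z/p$ is a sum of lens functions whose orders are pairwise coprime and have product $p$.
\end{Lemma}

\begin{proof}
In the standard labeling, $d(L(P,q),i+q)-d(L(P,q),i)=\pm(P-1-2i)/P$ for $0\le i<P$ \cite[Cor.~5.2]{LL}. Taking one more difference in $i$ shows that $d/2$ is a lens function. Now use Lemma~\ref{one}(1), the additivity of $d$, and the fact that $H_1(L)$ is cyclic.
\end{proof}

\section{Comparing two surgeries}\label{sec:two}

\textbf{Until the end of the proof of Theorem~\ref{main}, we assume that $\nu^+(K)\neq0$.} Let $n<n'$ lie in $\Sl(K)$, and use primes for the data attached to $n'$. Put
\[
k=n'-n,\qquad J=\sqrt{pp'},\qquad J_-=\frac n{rr'},\qquad J_+=\frac{n'}{rr'} .
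\]
For admissible $y$ and $y'$, put
\[
\Psi(y,y')=v(y)-v'(y'),\qquad \eta=r'y'-ry,\qquad u=\frac{k-\eta}2 .
\]
The indices $i=(n-ry)/2$ and $i'=(n'-r'y')/2$ satisfy $i'-i=u$, so $V_i-V_{i'}$ lies between $0$ and $u$. By Lemma~\ref{one}(2),
\begin{equation}\label{sign}
\Psi\ge\min(0,u)\ \text{ if }0\le y'\le2r'p',\qquad \Psi\le\max(0,u)\ \text{ if }0\le y\le2rp .
\end{equation}

We first write $\Psi$ as a minimum over a single lattice. Recall that if $\Lambda$ is a primitive isotropic sublattice of a unimodular lattice, then $\Lambda^\perp/\Lambda$ is unimodular of the same signature. Its characteristic vectors are the images of the characteristic vectors lying in $\Lambda^\perp$.

\begin{Lemma}\label{dual}
There are a unimodular lattice $\Gamma_0$ with $b^+=1$ and a vector $D\in\Gamma_0$ with $D^2=p'$ such that $8v'(y')$ is the maximum of $\xi^2-\sign(\Gamma_0)$ over characteristic $\xi\in\Gamma_0$ with $\xi\cdot D=y'$.
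\end{Lemma}

\begin{proof}
The closed manifold $X_{L'}\cup X_{-L'}$ has lattice $-\Z^t$ for some $t$, so $\Lambda_{L'}\subset\Z^t$. Both halves are sharp and have opposite $d$-invariants. Hence a characteristic covector of $\Lambda_{L'}$ that is shortest in its class modulo $2\Lambda_{L'}$ is the restriction of a vector in $\{\pm1\}^t$.

The diagonal copy $\Lambda$ of $\Lambda_{L'}$ in $\Z^{\ell'}\oplus-\Z^t$ is primitive and isotropic. Take $\Gamma_0=\Lambda^\perp/\Lambda$ and $D=(\sigma',0)$. A characteristic $\xi$ is represented by a pair $(c,\chi)$ of odd vectors with the same restriction to $\Lambda_{L'}$. After adding an element of $2\Lambda$, we may assume that $c$ attains the minimum defining $v'(y')$. Then $\xi^2-\sign(\Gamma_0)=8v'(y')-(|\chi|^2-t)$, and for such a $c$ we can choose $\chi\in\{\pm1\}^t$.
\end{proof}

Let $\Gamma=\Gamma_0\oplus-\Z^\ell$, of signature $(1,m+1)$ say. Regard $\sigma$ as an element of the second summand, and put $S=r'D+r\sigma$. Then $S^2=k$, and
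\begin{equation}\label{min}
8\Psi(y,y')=\min\{-\xi^2-m:\ \xi\in\Gamma\text{ characteristic},\ \xi\cdot D=y',\ \xi\cdot\sigma=-y\}.
\end{equation}
Each $\xi$ in this formula has $\xi\cdot S=\eta$.

The next lemma is an algebraic substitute for capping off the definite cobordism from $K_n$ to $K_{n'}$ of \cite{OwensStrle}. Elkies' theorem replaces Donaldson's, as in \cite{mutation}. The vector $F$ is an analog of the fiber class in McDuff's theorem \cite{mcduff}.

\begin{Lemma}\label{fiber}
If $k\ge5$, there is $F\in\Gamma$ with $F^2=0$ and $F\cdot S=1$, and $\Gamma=\langle S,F\rangle\oplus-\Z^m$. In particular $\gcd(r,r')=1$.
\end{Lemma}

\begin{proof}
Let $e_1,\dots,e_k$ be the standard basis of $-\Z^k$. The vector $\tilde S=S+\sum e_j\in\Gamma\oplus-\Z^k$ is primitive and isotropic, so $\Theta=\tilde S^\perp/\tilde S$ is negative-definite and unimodular of rank $m+k$. A characteristic vector of $\Theta$ is represented by $\xi+\sum\epsilon_je_j$, with $\xi$ characteristic, the $\epsilon_j$ odd, and $\sum\epsilon_j=\eta$. By adding a multiple of $2\tilde S$ we arrange that $0\le y'\le2r'p'$. Odd integers satisfy $\epsilon^2-1\ge\max(0,4\epsilon-4)$, so \eqref{min} and \eqref{sign} give
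\[
-\xi^2+\sum\epsilon_j^2-(m+k)\ \ge\ 8\Psi+\max(0,-8u)\ \ge\ 0 .
\]
Elkies' theorem \cite{elkies} says that a positive-definite unimodular lattice is diagonal if no characteristic vector has square less than its rank. So $\Theta\cong-\Z^{m+k}$.

The vectors $e_i-e_j$ span a root lattice $A_{k-1}$, which has only the standard embedding in a diagonal lattice when $k\ge5$. So $e_i-e_j=f_i-f_j$ for pairwise orthogonal $f_i\in\Theta$ of square $-1$. Lift $f_1$ to $\tilde S^\perp$. The vector $F=f_1-e_1$ is orthogonal to all $e_i-e_j$, so we can change the lift by a multiple of $\tilde S$ to get $F\in\Gamma$. The equations $f_1^2=-1$ and $f_1\cdot\tilde S=0$ now read $F^2=0$ and $F\cdot S=1$. The complement of $\langle S,F\rangle$ in $\Gamma$ is unimodular and embeds in $\Theta$, so it is diagonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{width}]
Since $V_0\ne0$, the vector $r\sigma$ has an entry greater than $1$. So $n\geq4$, which settles the case $k\le4$. For $k\ge5$, write $F=(F_0,F_1)\in\Gamma_0\oplus-\Z^\ell$. Then $F_0^2=|F_1|^2$. As $b^+(\Gamma_0)=1$, we have $|F_0\cdot D|\ge\sqrt{p'}\,|F_1|$. Hence
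\[
1=r'F_0\cdot D-r\langle F_1,\sigma\rangle\ \ge\ (\sqrt{n'}-\sqrt n\,)\,|F_1| ,
\]
and it suffices to show that $F_1\neq0$. If $F_1=0$, then $r'=F\cdot D=1$. The complement of $\langle D,F\rangle$ in $\Gamma_0$ is a unimodular sublattice of $-\Z^m$, so it is diagonal. A characteristic $\xi\in\Gamma_0$ with $\xi\cdot D=p'$ and $\xi\cdot F=a\in2\Z$ then has $\xi^2-\sign(\Gamma_0)\le a(2-a)p'\le0$. So $V_0=v'(p')=0$, a contradiction.
\end{proof}

\begin{Prop}\label{formula}
Suppose $k\ge5$. There are $w\in\Z$ and $\omega\in\Z_{\ge0}^m$ with $w^2+k|\omega|^2=J^2$ and the following property. Put
\begin{equation}\label{x}
x=\frac{w\eta+r'p'y-rpy'}k=\frac y{r'}-\frac{J_--w}k\,\eta=\frac{y'}r-\frac{J_+-w}k\,\eta ,
\end{equation}
and let $\kappa(x)\in\Z_{\geq0}\cup\{\infty\}$ be the minimum of $(|z|^2-m)/8$ over odd $z\in\Z^m$ with $\langle z,\omega\rangle=x$. Then
\begin{equation}\label{psi}
\Psi(y,y')=\min_{b\in\Z}\Big[\kappa(x-2bw)+\frac{b(kb-\eta)}2\Big].
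\end{equation}
The map $(y,y')\mapsto(x,\eta)$ is a bijection onto the pairs with $x\equiv|\omega|_1$ and $\eta\equiv k\pmod 2$.
\end{Prop}

\begin{proof}
The vector $T=rpD+r'p'\sigma$ has $T\cdot S=0$ and $T^2=-kJ^2$. So $T=w(S-kF)+k\omega$, with $w=T\cdot F$ and $k\omega\in-\Z^m$. If $z\in-\Z^m$, then $z\cdot S=0$. Since $\gcd(r,r')=1$, this gives $(z\cdot D,-z\cdot\sigma)=(rj,r'j)$ for some $j\in\Z$, and so $z\cdot T=-kj$. Hence $\omega$ is integral. We choose the basis to make its entries non-negative. Computing $T^2$ gives $w^2+k|\omega|^2=J^2$.

A characteristic $\xi\in\Gamma$ is specified freely by $\xi\cdot F=2b$, by $\xi\cdot S=\eta\equiv k\pmod2$, and by its odd component $z\in-\Z^m$. We have
\[
-\xi^2-m=|z|^2-m+4b(kb-\eta),\qquad rpy'-r'p'y=\xi\cdot T=w\eta-k(\langle z,\omega\rangle+2bw).
\]
So $x=\langle z,\omega\rangle+2bw$, and \eqref{psi} follows from \eqref{min}. For the last claim, adding $2F$ to $\xi$ adds $2$ to $\eta$ and fixes $x$, while adding $(2r',2r)$ to $(y,y')$ adds $2$ to $x$ and fixes $\eta$.
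\end{proof}

Fix a large absolute constant $k_0$. No implied constant below depends on it, and we enlarge it finitely many times without comment.

\begin{Def}
The pair $n<n'$ is \emph{distant} if $k\ge k_0$ and both $r$ and $r'$ are odd and at least $k_0$.
\end{Def}

For a distant pair we put $\mu=|\omega|_1$ and $U=J/k$, and we restrict $\Psi$ to the line $u=0$:
\[
f(j)=\Psi(rp+2r'j,\ r'p'+2rj)\qquad(j\in\Z).
\]
On this line $x=w+2j$, so $\mu\equiv w\pmod2$. The function $f$ is even. By the definition of $h$ and by \eqref{psi},
\begin{align}
f(j)&=H(r'j)-H'(rj)+\frac k2\Big(\frac{j^2}{J^2}-\frac14\Big)\label{f1}\\
&=\min_{b\in\Z}\Big[\kappa\big(2j-(2b-1)w\big)+\frac{kb(b-1)}2\Big].\label{f2}
\end{align}

\begin{Lemma}\label{basic}
A distant pair has the following properties.
\begin{enumerate}
\item $f\ge0$, and $f(j)=0$ for $|j|\le J_-/2$.
\item $f(j)\le k$ for $|j|\le3J_-/2$, and $f(j)\ge k$ for $|j|\ge3J_+/2$.
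\item $k^2\le9n$, $J_\pm=J+O(U)$, $|w|\le\mu$, $\omega\ne0$ and $U\ge\frac13$. In particular $J$ is large and $0.99J\le J_\pm\le1.01J$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) follows from \eqref{f2} and \eqref{sign}. By periodicity of $h$ and $h'$, adding $(2rp,2r'p')$ to $(y,y')$ lowers $\Psi$ by $(k+\eta)/2$ and raises $\eta$ by $2k$. Doing this $b$ times from the line $u=0$ gives a point with $u=-bk$ and $\Psi=f(j)-kb(b+1)/2$. If $-3J_-/2\le j\le-J_-/2$, then $b=1$ brings $y$ into $[0,2rp]$, and \eqref{sign} gives $f(j)\le k$. If $j\le-3J_+/2$, then some $b\ge2$ brings $y'$ into $[0,2r'p']$, and \eqref{sign} gives $f(j)\ge kb(b-1)/2\geq k$. This proves (2).

Theorem~\ref{width} gives $k\le2\sqrt n+1$. Also $J_-<J<J_+$, and $J_+-J_-=kJ/\sqrt{nn'}=O(U)$. By \eqref{f2}, $f(j)=0$ exactly when $\kappa(2j+w)=0$ or $\kappa(2j-w)=0$. Taking $j=0$ gives $|w|\le\mu$, so $\omega\neq0$ and $J^2\ge k$. Taking $j=\lfloor J_-/2\rfloor$ gives $J_--2\le2\mu\le2|\omega|^2\le2J^2/k$, so $k\le3J$.
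\end{proof}

\section{Tame pairs}\label{sec:tame}

\begin{Def}\label{tame}
A distant pair is \emph{tame} if there are positive integers $P,A,B$ and $s_1,s_2\le J/10$, units $\alpha,\beta\in\Z/P$, and $\rho,x_*\in\Z/P$, such that $\rho s_1=A\alpha$, $\rho s_2=B\beta$, and for all $j\in\Z$
\[
\Delta_{s_1}\Delta_{s_2}f(j)=\#\{(a,b)\in I_A\times I_B:\rho j+a\alpha+b\beta=x_*\}.
\]
\end{Def}

The goal of this section is the following.

\begin{Prop}\label{dichotomy}
To each $n_1\in\Sl(K)$ one can attach two intervals of the form $[t,10^{10}t]$ and a set $\mathcal E(n_1)$ of at most $401^2$ numbers, with the following property. Suppose that $n_1$ and $n_2$ form, in some order, a distant pair that is not tame, and that $p_1\ge p_2$. Then $p_1>2p_2$, and either $p_2$ lies in one of the two intervals or $(n_2-n_1)p_2\in\mathcal E(n_1)$.
\end{Prop}

Let $n_1,n_2$ be a distant pair in either order. Among the lens functions making up $H_1$, fix one $G_1$ of largest order $P$, with units $\alpha,\beta$. Let $\gamma$ be the least value of $\max(|a|,|b|)$ over nonzero $(a,b)\in\Z^2$ with $a\alpha+b\beta=0$. Put $e=p_1/P$ and
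\[
\mathcal E(n_1)=\Big\{\tfrac Pe\big(2G_1(0)-G_1(x)-G_1(-x)\big):\ x=a\alpha+b\beta,\ |a|,|b|\le200\Big\}.
\]
These data depend only on $n_1$. Put also $R=P/J$ and $g=\gcd(r_1,p_2)$. By \eqref{f1},
\begin{equation}\label{split}
f(j)=G(r_2j)+G^*(j)+\frac k2\Big(\frac{j^2}{J^2}-\frac14\Big),
\end{equation}
where $G=\sgn(n_2-n_1)G_1$ and $G^*$ has period $\pi=ep_2/g=J/(Rg)$. When $G=-G_1$ we replace $\alpha$ by $-\alpha$, which changes neither $\gamma$ nor $\mathcal E(n_1)$.

\begin{Lemma}\label{dirichlet}
Suppose that $Rg\ge10$ and that the pair is not tame. Then $g\le100$. If moreover $R\ge100$, then either $\gamma/20\le R\le4000\gamma$ or $(n_2-n_1)p_2\in\mathcal E(n_1)$.
\end{Lemma}

\begin{proof}
Let $M=\lfloor J/10\rfloor$. Among the solutions of $r_2s_1\equiv A\alpha\pmod P$ with $1\le s_1\le M$, choose one with $|A|$ minimal. Choose a solution of $r_2s_2\equiv B\beta$ in the same way. By Dirichlet's approximation theorem, $|A|,|B|\le P/(M+1)\le10R$. Let $E(j)$ be the number of $(a,b)\in I_A\times I_B$ with $r_2j+a\alpha+b\beta=x_*$. By \eqref{rect} and \eqref{split},
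\[
\Delta_{s_1}\Delta_{s_2}f=\sgn(AB)E+E^*,
\]
where $E^*$ has period $\pi\le J/10$ and mean $ks_1s_2/J^2-AB/P$. The left side vanishes on $I=[-J_-/2,\,J_-/2-s_1-s_2]$, which has length at least $J/2$.

If $E=0$ on $I$, then $E^*=0$ everywhere, and so $AB>0$. If $A$ and $B$ are negative, negate $A,B,\alpha,\beta$ and adjust $x_*$. We find that the pair is tame, contrary to assumption. So $E$ is $\pi$-periodic and not identically zero on $I$. Hence there are $j_0$ and $\nu\ge1$ with $E(j_0+l\pi)=\nu$ for $0\le l\le M/\pi$.

Consider all the triples $(j,a,b)$ counted by these values of $E$. If two of them have the same $a$, then $r_2(j-j')\equiv(b'-b)\beta$ with $|j-j'|\le M$ and $|b-b'|<|B|$. Minimality of $|B|$ forces $j=j'$, and then $b=b'$. So the triples have distinct $a$'s, and likewise distinct $b$'s. There are at least $\nu Rg/10$ triples and at most $10R$ values of $a$. Therefore $\nu g\le100$.

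Now suppose $R\ge100$. The number $ep_2=J/R$ is a multiple of $\pi$. For $0\le l\le l_0=\lfloor M/(ep_2)\rfloor$, choose $z_l\in I_A\times I_B$ counted by $E(j_0+lep_2)$. Note that $l_0+1\ge R/10$.

If $R>4000\gamma$, then $l_0+1>400\gamma$. So some $z_l$ avoids the first $100\gamma$ and the last $100\gamma$ values in each coordinate. Adding to it multiples of a shortest solution of $a\alpha+b\beta=0$ gives $\nu>100$, which is impossible.

If $R<\gamma/20$, then each $z_{l+1}-2z_l+z_{l-1}$ solves $a\alpha+b\beta=0$ and is shorter than $\gamma$, so it vanishes. The $z_l$ thus form an arithmetic progression, whose step has entries at most $10R/l_0\le200$ in absolute value. So $x=r_2ep_2$ has the form $a\alpha+b\beta$ with $|a|,|b|\le200$. Since $f$ vanishes at $0$ and $\pm ep_2$, equation \eqref{split} gives $2G(0)-G(x)-G(-x)=kep_2/P$. This says that $(n_2-n_1)p_2\in\mathcal E(n_1)$.
\end{proof}

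To apply the lemma we need a lower bound on $R$. It comes from an observation in the spirit of Fine and Wilf \cite{FW}.

\begin{Lemma}\label{periods}
If $H(r'j)-H'(rj)$ is a sum of functions with periods $\pi_1,\dots,\pi_t$, then $\sum\pi_i\ge J_--3$.
\end{Lemma}

\begin{proof}
Average $f$ over $\pi_i$ consecutive translates, for each $i$ in turn. By \eqref{f1} the result is a polynomial of degree $2$. By Lemma~\ref{basic}(1) it has at least $J_--1-\sum\pi_i$ zeros.
\end{proof}

The next proof compares the mean values of the $d$-invariants, which are essentially the Casson--Walker invariants (see \cite{JRW}).

\begin{Lemma}\label{comparable}
A distant pair with $\frac12\le p/p'\le2$ is tame.
\end{Lemma}

\begin{proof}
Suppose first that $g>100$ for one of the two orderings. Lemma~\ref{periods} gives
\[
P+e\ge J_--3-p_2/g\ge0.68p_1-3 .
\]
If $e\ge2$, then $P\ge2$ and $P+e\le p_1/2+2$, which is too small. So $e=1$ and $R\ge1/\sqrt2$. The pair is then tame by Lemma~\ref{dirichlet}.

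It remains to rule out the case where $\gcd(r,p')$ and $\gcd(r',p)$ are both at most $100$. Let $\bar h$ and $\bar h'$ be the means of $h$ and $h'$ over a period. Since $|\Delta_\alpha G|\le\frac12$, the mean of a lens function over a subgroup of index $t$ is within $(t-1)/2$ of its total mean. So the means of $H(r'j)$ and $H'(rj)$ are $\bar h+O(1)$ and $\bar h'+O(1)$.

We claim that $\bar h-\bar h'\le O(1+k/r)$. Let $\theta$ be the sum of independent uniform random variables on $[0,2rp)$ and $[0,2r'p')$. Let $y$ and $y'$ be the least admissible integers with $ry\ge\theta$ and $r'y'\ge\theta+2r+k$. Then $y$ is uniformly distributed among the admissible classes modulo $2p$, and similarly for $y'$. The ratios $r/r'$ and $r'/r$ are bounded, so $\theta=O(n/r)$ and $0\le y\le2rp$. Also $u\le0$, so $v(y)\le v'(y')$ by \eqref{sign}. Using $k^2\le9n$, we get
\[
h(y)-h'(y')\le\frac{(r'y')^2}{8n'}-\frac{(ry)^2}{8n}\le\frac{(\theta+O(r+k))^2-\theta^2}{8n}=O(1+k/r).
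\]
Taking expectations proves the claim.

Now let $j$ be the sum of independent uniform random variables on $p$ and on $p'$ consecutive integers, chosen so that the mean of $j$ is at most $\frac12$ in absolute value. Then $j$ is uniform modulo $p$ and modulo $p'$. The mean of $j^2$ is at most $\frac1{12}(p^2+p'^2)+\frac14\le\frac5{24}J^2+\frac14$. Averaging \eqref{f1} and using $f\ge0$ gives
\[
0\le O(1+k/r)-\frac k2\Big(\frac1{24}-\frac1{4J^2}\Big),
\]
which is false because $k$, $r$ and $J$ are large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dichotomy}]
Lemma~\ref{comparable} gives $p_1>2p_2$, so $p_2\le J/\sqrt2$. By Lemma~\ref{periods}, the orders of the lens functions making up $H_1$ have sum at least $J/4$. There are at most $\log_2p_1\le2\log_2J$ of them, and all but two have order at most $p_1^{1/3}\le J^{2/3}$. Hence $R\ge\frac1{10}$. By Lemma~\ref{dirichlet}, either $(n_2-n_1)p_2\in\mathcal E(n_1)$ or $R\in[\frac1{10},100]\cup[\gamma/20,4000\gamma]$. Since $p_2=P/(eR^2)$, the result follows.
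\end{proof}

\section{The structure of a tame pair}\label{sec:shape}

\textbf{In this section $n<n'$ is a tame pair.} We first show that $f$ grows steadily once it stops vanishing.

\begin{Lemma}\label{growth}
There is a real number $j_*>0$ such that:
\begin{enumerate}
\item $f(j)=0$ for $|j|\le j_*$;
\item if $f(j)\le1$, then $j\le j_*+O(U)$;
\item if $f(j)\le k$, then $j\le3J/2+O(U)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
With the notation of Definition~\ref{tame}, let $\mathcal T=\{(j,a,b)\in\Z^3:\rho j+a\alpha+b\beta=x_*\}$. This is a coset of a lattice. Call $\lambda=j+as_1/A+bs_2/B$ the \emph{level} of a point. Translations by $(s_1,-A,0)$ and $(s_2,0,-B)$ preserve $\mathcal T$ and the level. Each orbit has one representative with $(a,b)\in I_A\times I_B$. This representative satisfies $j\le\lambda<j+s_1+s_2$. It also satisfies $j\notin[-J_-/2,\,J_-/2-s_1-s_2]$, because $\Delta_{s_1}\Delta_{s_2}f$ vanishes there. So no level lies in $[-J/4,J/4]$, and $\lambda>0$ exactly when the representative has $j\geq0$. The levels form an arithmetic progression, whose difference $\theta$ is therefore at least $J/2$. Let $\lambda_1$ be the least positive level.

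For $j\ge0$ we have
\[
f(j)=\#\{(a,b):\ (j,a,b)\in\mathcal T,\ a<0,\ b<0,\ \lambda>0\}.
\]
Indeed, the two sides vanish on $[0,s_1+s_2)$ and have the same $\Delta_{s_1}\Delta_{s_2}$ for $j\geq0$.

The values of $j$ occurring at a given level form one residue class modulo some divisor $t$ of $s_1$, where $t$ is independent of the level. Since every $j$ occurs in $\mathcal T$, consecutive levels cycle through all $t$ classes. When $j$ occurs at level $\lambda$, the corresponding points form a progression along which $as_1/A$ advances by a fixed amount $1/c$. The number of them with $a,b<0$ is $0$ if $j\le\lambda$, and otherwise is within $1$ of $c(j-\lambda)$. Put
\[
\varphi(x)=c\sum_{l\ge0}(x-\lambda_1-lt\theta)_+ .
\]
For $0\le j\le2J$ at most four levels contribute. So $f(j)=\varphi(j)+O(1)$ if $j$ is in the class of the level $\lambda_1$. If $t\ge2$, then $f(j)=\varphi(j-\theta)+O(1)$ for $j$ in the class of the level $\lambda_1+\theta$.

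Suppose $t\ge2$. Choose $j_1\in(3J_-/2-t,\,3J_-/2]$ in the first class and $j_2\in[3J_+/2,\,3J_+/2+t)$ in the second. By Lemma~\ref{basic}(2), $\varphi(j_1)\le k+O(1)$ and $\varphi(j_2-\theta)\ge k-O(1)$. As $t\le J/10$, we have $j_1\ge\frac65(j_2-\theta)>0$. This contradicts the convexity of $\varphi$, since $\varphi(0)=0$. So $t=1$.

Take $j_*=\lambda_1$, so that (1) holds. For $j_0=\lceil3J_+/2\rceil$ we have $k-O(1)\le\varphi(j_0)\le8cJ$, so $1/c=O(U)$. Part (2) follows from $f(j)\ge c(j-\lambda_1)-1$. For $j\ge j_0$, the levels below $j_0$ alone give $f(j)\ge\varphi(j_0)+c(j-j_0)-4$, which proves (3).
\end{proof}

\begin{Lemma}\label{cover}
We have $|w|\le0.8J$, and $\kappa(x)=O(1)$ for all $x\equiv w\pmod2$ with $|x|\le J$.
\end{Lemma}

\begin{proof}
Throughout, arguments of $\kappa$ have the parity of $w$. Note that $\kappa$ is even, $\kappa(\mu)=0$, and $\kappa(\mu+2\omega_i)\le1$. By \eqref{f2}, the largest zero of $f$ is at $2j=\mu+|w|$. Moreover $f(j)\le1$ at $2j=\mu+|w|+2\omega_i$, and $f(j)\le k$ at $2j=\mu+3|w|$. So Lemma~\ref{growth} gives
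\begin{equation}\label{sizes}
2j_*=\mu+|w|+O(U),\qquad\omega_i=O(U),\qquad\mu+3|w|\le3J+O(U).
\end{equation}
Since $|w|\le\mu$, we get $|w|\le0.8J$.

Put $Q=(J-w)/k\in[U/5,2U]$ and $\Omega=\omega/Q$. Then $|\Omega|^2=(J+w)/Q=k+2w/Q$. With $\delta=\eta+x/Q$, completing the square in \eqref{psi} gives
\begin{equation}\label{square}
8\Psi=\min\big\{|z+2b\Omega|^2-m-4b\delta:\ b\in\Z,\ z\text{ odd},\ \langle z,\omega\rangle=x-2bw\big\}.
\end{equation}
Given $x$ with $|x|\le10J$, we choose $\eta\equiv k\pmod 2$ so that $C_1\le\delta\le C_1+2$, for an absolute constant $C_1$. Then $\eta=O(k)$. By \eqref{x} and Lemma~\ref{basic}(3), both $y/r'$ and $y'/r$ equal $Q\delta+O(U)$. So for suitable $C_1$ we have $0\le y\le2rp$ and $0\le y'\le2r'p'$, and both parts of \eqref{sign} apply.

\smallskip
\noindent\underline{Step 1: $\Omega$ is nearly integral.}
Take $b=-1$ and $z_i=2\lfloor\Omega_i\rfloor+1$, so that $x=\langle z,\omega\rangle-2w$. As $\Omega_i\le z_i\le2\Omega_i+1$, we have $J-w\le x\le2J+\mu$. Hence $\eta\le k$, and $\Psi\ge0$ by \eqref{sign}. Writing $\{\cdot\}$ for the fractional part, \eqref{square} gives
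\[
\sum_i\{\Omega_i\}(1-\{\Omega_i\})\le\delta=O(1).
\]
So $\Omega=\Omega^0+\varepsilon$ with $\Omega^0\in\Z^m$ and $|\varepsilon|_1=O(1)$. Since $\Omega_i-\Omega_i^2\le\{\Omega_i\}(1-\{\Omega_i\})$, we also get
\begin{equation}\label{muupper}
\mu\le J+w+O(U).
\end{equation}

\noindent\underline{Step 2: $\kappa(x')=O(1)$ for $|x'|\le2J-\mu-C_2U$, where $C_2$ is a large absolute constant.}
We may assume $x'\le0$. Take
\[
x=x'+2w-2\langle\Omega^0,\omega\rangle=x'-2J+O(U).
\]
Then $-x\ge J-w=kQ$, so $\eta\ge k$, and $\Psi\le0$ by \eqref{sign}. By \eqref{square} there are $b$ and $z$ such that $\zeta=z+2b\Omega$ satisfies $|\zeta|^2-m\le4b\delta$ and $\langle\zeta,\omega\rangle=x+2bJ$. Each $\zeta_i$ is an odd integer plus $2b\varepsilon_i$, so $\zeta_i^2-1\ge-4|b\varepsilon_i|$. Therefore $\sum_i(\zeta_i^2-1)_+=O(|b|)$. As $|\zeta_i|\le1+(\zeta_i^2-1)_+$ and $\omega_i=O(U)$, we obtain
\[
|x'+2(b-1)J|\le\mu+O\big((1+|b-1|)U\big),
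\]
with an implied constant independent of $C_2$. If $b\ne1$, the left side is at least $\mu+C_2U+2(|b-1|-1)J$, which is too large. So $b=1$, and every $\zeta_i$ is $O(1)$. The odd vector $z'=z+2\Omega^0=\zeta-2\varepsilon$ then has $\langle z',\omega\rangle=x'$ and $|z'|^2-m=O(1)$.

\smallskip
\noindent\underline{Step 3: the remaining values.}
If $\kappa(x)=O(1)$, then $|x|\le\mu+O(U)$. So Step 2 and \eqref{muupper} imply $\mu\ge J-O(U)$. Next, suppose that $\mu-2|w|<x\le2j_*-|w|$. Then $f$ vanishes at $j=(x+|w|)/2$, and $\kappa(x+2|w|)\ne0$. So $\kappa(x)=0$ by \eqref{f2}. In view of \eqref{sizes}, we now know that $\kappa=O(1)$ on
\[
[0,\ 2J-\mu-O(U)]\ \cup\ (\mu-2|w|,\ \mu-O(U)].
\]
By \eqref{muupper} and $\mu\ge J-O(U)$, this set covers $[0,J]$ except for two intervals of length $O(U)$. The largest entry $\omega_1$ of $\omega$ satisfies $\omega_1\ge|\omega|^2/\mu\ge U/100$. Adding $2$ to the first entry of $z$ shows that $\kappa(x)=O(1)$ implies $\kappa(x+2\omega_1)=O(1)$. A bounded number of such steps fills the two intervals.
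\end{proof}

For $X,X'\in\Z$ put
\begin{equation}\label{coords}
u=rX-r'X',\qquad\tau=\frac{r'p'X-rpX'}J,\qquad\text{so that}\qquad\frac{X^2}p-\frac{X'^2}{p'}=\frac{\tau^2-u^2}k .
\end{equation}
This $u$ agrees with the earlier one at $(y,y')=(rp+2X,\,r'p'+2X')$.

\begin{Prop}\label{kink}
If $|u|,|\tau|\le k/20$, then
\[
2H(X)-2H'(X')=\frac k4-|u|-\frac{\tau^2-u^2}k+O(1).
\]
\end{Prop}

\begin{proof}
At $(y,y')=(rp+2X,\,r'p'+2X')$, equation \eqref{x} gives $x=w+2(J\tau-wu)/k$. So $|x-w|\le J/5$, and Lemma~\ref{cover} bounds $\kappa(x)$ and $\kappa(x-2w)$. The second term in \eqref{psi} equals $bu+kb(b-1)/2$. It is always at least $\min(0,u)$, with equality for $b=0$ or $b=1$. Hence $\Psi=\min(0,u)+O(1)$. On the other hand, the definition of $h$ gives
\[
\Psi=H(X)-H'(X')-\frac k8+\frac u2+\frac{\tau^2-u^2}{2k}.\qedhere
\]
\end{proof}

\section{Comparing three surgeries}\label{sec:three}

\begin{Prop}\label{triangle}
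There are no slopes $n_1<n_2<n_3$ in $\Sl(K)$ of which every two form a tame pair.
\end{Prop}

\begin{proof}
Suppose there are. Let $\mathcal M\subset\Z^6$ be the lattice of tuples $(X_{ab})_{a\neq b}$ with $X_{ab}\equiv X_{ac}\pmod{p_a}$ whenever $\{a,b,c\}=\{1,2,3\}$. For $a<b$ put $k_{ab}=n_b-n_a$, and let $u_{ab},\tau_{ab}$ be the coordinates \eqref{coords} of $(X_{ab},X_{ba})$. Consider the quadratic form
\begin{align*}
\mathcal Q&=\frac{X_{12}^2-X_{13}^2}{p_1}+\frac{X_{23}^2-X_{21}^2}{p_2}+\frac{X_{31}^2-X_{32}^2}{p_3}\\
&=\frac{\tau_{12}^2-u_{12}^2}{k_{12}}+\frac{\tau_{23}^2-u_{23}^2}{k_{23}}-\frac{\tau_{13}^2-u_{13}^2}{k_{13}} .
\end{align*}
The first expression shows that $(\mathcal M,\mathcal Q)$ is integral and unimodular: it is the orthogonal sum of three planes with Gram matrices $\left(\begin{smallmatrix}0&1\\1&p_a\end{smallmatrix}\right)$. Give $\mathbb R^6$ the norm
\[
\|x\|=\max_{a<b}\frac{\max(|u_{ab}|,|\tau_{ab}|)}{k_{ab}} .
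\]

Let $x\in\mathcal M$ with $\|x\|\le1/20$. Add the identities of Proposition~\ref{kink} for the pairs $12$ and $23$, and subtract the one for $13$. The functions $H_a$ cancel because of the congruences, and $k_{12}+k_{23}=k_{13}$. What remains is
\[
\mathcal Q(x)+|u_{12}|+|u_{23}|-|u_{13}|=O(1).
\]
For smaller $x$ we may apply this to $lx$ and $(l+1)x$, where $l$ is an integer exceeding the implied constant. Since $\mathcal Q$ and the $u_{ab}$ take integer values, we obtain an absolute constant $c>0$ such that
\begin{equation}\label{exact}
\mathcal Q(x)=0\quad\text{and}\quad|u_{13}|=|u_{12}|+|u_{23}|\qquad\text{for all }x\in\mathcal M\text{ with }\|x\|\le c .
\end{equation}

Next we find many such $x$. Consider the Euclidean form $\sum(\tau_{ab}^2+u_{ab}^2)/k_{ab}$. In orthonormal coordinates $\mathcal Q$ is diagonal with entries $\pm1$. By unimodularity, the Euclidean dual of $\mathcal M$ is therefore an isometric copy of $\mathcal M$. The transference theorem \cite{banaszczyk} says that, in dimension $6$, the third successive minimum of a lattice times the fourth successive minimum of its dual is at most $6$. So $\mathcal M$ contains three independent vectors of Euclidean length at most $\sqrt6$. Their norms $\|\cdot\|$ are at most $\epsilon=\sqrt{6/k_0}$, and we may assume $\epsilon<c/100$. Let $\Pi$ be their real span. By \eqref{exact}, applied to these vectors and their pairwise sums, $\mathcal Q$ vanishes on $\Pi$. Every point of $\Pi$ is within $2\epsilon$ of $\mathcal M\cap\Pi$.

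From now on we regard the $u_{ab}$ as functionals on $\Pi$, with dual norms $\|u_{ab}\|\le k_{ab}$. In the ball of radius $c/2$ in $\Pi$, a slab $\{|u_{ab}|<c\|u_{ab}\|/20\}$ occupies at most $3/10$ of the volume. So some point $x_0$ of this ball avoids all three slabs. Each $u_{ab}$ has constant sign within distance $3\epsilon$ of $x_0$, and the lattice points there span $\Pi$. After changing the signs of some $u_{ab}$, the second identity in \eqref{exact} thus gives $u_{13}=u_{12}+u_{23}$ on all of $\Pi$. The same identity then says that
\begin{equation}\label{product}
u_{12}(x)\,u_{23}(x)\ge0\qquad\text{for all }x\in\mathcal M\cap\Pi\text{ with }\|x\|\le c .
\end{equation}

The rest of the argument is symmetric in the pairs $12$ and $23$, so assume $k_{12}\le k_{23}$. If $x\in\Pi$ has $\tau_{13}=u_{23}=0$, then $\mathcal Q(x)=0$ reads
\[
\frac{\tau_{12}^2}{k_{12}}+\frac{\tau_{23}^2}{k_{23}}+\frac{u_{13}^2}{k_{13}}=\frac{u_{12}^2}{k_{12}} ,
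\]
and so $\|x\|=|u_{12}(x)|/k_{12}$. If $u_{23}$ vanished on $\Pi$, a nonzero $x\in\Pi$ with $\tau_{13}=u_{12}=0$ would contradict this. Hence $\|u_{23}\|>0$. Choose $x\in\Pi$ with $\tau_{13}=u_{23}=0$ and $u_{12}=ck_{12}/2$, so that $\|x\|=c/2$. Choose $x'\in\Pi$ with $\|x'\|=c/4$ and $u_{23}(x')=-c\|u_{23}\|/4$. A point of $\mathcal M\cap\Pi$ within $2\epsilon$ of $x+x'$ has norm at most $c$, and has $u_{12}>0$ and $u_{23}<0$. This contradicts \eqref{product}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{r=1}, it suffices to bound the number of slopes in $\Sl(K)$ that have $r>1$ and lie in a given residue class modulo $k_0$. By Lemma~\ref{fiber}, their values of $r$ are pairwise coprime. So at most $k_0$ of them have $r$ even or $r<k_0$. Any two of the remaining slopes form a distant pair, and by Proposition~\ref{triangle} no three are pairwise tame. By Ramsey's theorem, it is enough to bound the size of a subset containing no tame pair.

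List such a subset as $n_1,n_2,\dots$, with $p_1\ge p_2\ge\cdots$. Proposition~\ref{dichotomy} gives $p_b>2p_{b+1}$ for all $b$. So each of the four intervals attached to $n_1$ and $n_2$ contains at most $34$ of the $p_b$. For every other index $b\ge3$,
\[
\big((n_b-n_1)p_b,\ (n_b-n_2)p_b\big)\in\mathcal E(n_1)\times\mathcal E(n_2).
\]
The difference of the two entries is $(n_2-n_1)p_b$, which determines $b$. Hence the subset has at most $2+4\cdot34+401^4$ elements.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{allknots}]
By Theorem~\ref{main} we may assume $\nu^+(K)=0$. We argue as in \cite[Th.~1.4]{Fung}. By Lemma~\ref{one}, $v(y)=0$ for all admissible $y\in[0,rp]$, so each such $y$ is at most $|\sigma|_1\le p$. If $r=1$, this forces $\sigma=(1,\dots,1)$. Then $\Lambda_L=A_{n-1}$, and $L$ is the $n$-surgery on the unknot. If $r\ge2$, it forces $r=2$ and $p=1$. Then $K_4$ bounds a rational ball, and so does the $4$-surgery on the unknot.
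\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP} P. Aceto, D. Celoria, and J. Park, \emph{Rational cobordisms and integral homology}, Compos. Math. \textbf{156} (2020), 1825--1845.

\bibitem{AG} P. Aceto and M. Golla, \emph{Dehn surgeries and rational homology balls}, Algebr. Geom. Topol. \textbf{17} (2017), 487--527.

\bibitem{banaszczyk} W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993), 625--635.

\bibitem{cyclic} M. Culler, C. McA. Gordon, J. Luecke, and P. B. Shalen, \emph{Dehn surgery on knots}, Ann. of Math. \textbf{125} (1987), 237--300.

\bibitem{donaldson} S. K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and 4-manifold topology}, J. Differential Geom. \textbf{26} (1987), 397--428.

\bibitem{elkies} N. D. Elkies, \emph{A characterization of the $\Z^n$ lattice}, Math. Res. Lett. \textbf{2} (1995), 321--326.

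\bibitem{FW} N. J. Fine and H. S. Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. \textbf{16} (1965), 109--114.

\bibitem{Fung} A. T. H. Fung, \emph{Integer surgeries rational homology cobordant to lens spaces}, arXiv:2405.11736.

\bibitem{realization} J. E. Greene, \emph{The lens space realization problem}, Ann. of Math. \textbf{177} (2013), 449--511.

\bibitem{mutation} J. E. Greene, \emph{Lattices, graphs, and Conway mutation}, Invent. Math. \textbf{192} (2013), 717--750.

\bibitem{cabling} J. E. Greene, \emph{L-space surgeries, genus bounds, and the cabling conjecture}, J. Differential Geom. \textbf{100} (2015), 491--506.

\bibitem{HomWu} J. Hom and Z. Wu, \emph{Four-ball genus bounds and a refinement of the Ozsv\'ath--Szab\'o tau invariant}, J. Symplectic Geom. \textbf{14} (2016), 305--323.

\bibitem{JRW} S. Jabuka, S. Robins, and X. Wang, \emph{Heegaard Floer correction terms and Dedekind--Rademacher sums}, arXiv:1105.4397.

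\bibitem{LL} D. A. Lee and R. Lipshitz, \emph{Covering spaces and $\mathbb Q$-gradings on Heegaard Floer homology}, J. Symplectic Geom. \textbf{6} (2008), 33--59.

\bibitem{mccoy} D. McCoy, \emph{Bounds on alternating surgery slopes}, Algebr. Geom. Topol. \textbf{17} (2017), 2603--2634; arXiv:1412.0906.

\bibitem{mcduff} D. McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990), 679--712.

\bibitem{NiWu} Y. Ni and Z. Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. \textbf{706} (2015), 1--17.

\bibitem{OwensStrle} B. Owens and S. Strle, \emph{Dehn surgeries and negative-definite four-manifolds}, Selecta Math. \textbf{18} (2012), 839--854.

\bibitem{plumbed} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Floer homology of plumbed three-manifolds}, Geom. Topol. \textbf{7} (2003), 185--224.

\end{thebibliography}

\end{document}
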